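\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Non-rigidity for Diffeomorphism Groups Made Discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the analog of Milnor's conjecture on Lie groups made discrete for the diffeomorphism group of the interval, and for the group of diffeomorphisms of any compact manifold which fix its nonempty boundary pointwise.
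The obstruction is a continuum of integral characteristic classes. They come from Taylor series at a point, but not from any finite jet.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\GG$ be a topological group and $\GG^{\delta}$ its underlying discrete group.
Milnor \cite{Mil83} conjectured that the comparison map
\begin{equation}\label{eqn:comparison}
H_{*}(B\GG^{\delta};\Z/\ell)\to H_{*}(B\GG;\Z/\ell)
\end{equation}
is an isomorphism for every prime $\ell$ when $\GG$ is a finite dimensional Lie group. A version for algebraic groups appears in \cite{FM84}.
Milnor proved the conjecture for solvable groups, and he proved surjectivity for groups with finitely many components.
In degree two there are results of Sah-Wagoner \cite{SW77}.
Suslin \cite{Sus84} obtained the conjecture for the stable groups $\GL(\R)$ and $\GL(\C)$ from the rigidity theorem of Gabber \cite{Gab92} and Gillet-Thomason \cite{GT84}.

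The same question can be asked of transformation groups.
For the homeomorphism group of a closed manifold, \eqref{eqn:comparison} is an isomorphism even with integral coefficients, by a theorem of Thurston \cite{Thu74}, \cite{McD80}. Tsuboi \cite{Tsu89} proved this for $C^{1}$-diffeomorphisms.
For $C^{\infty}$-diffeomorphisms the integral statement fails because of secondary classes such as the Godbillon-Vey class. These are real valued, like the secondary classes of Lie groups, and they leave the question about finite coefficients undecided.

In this paper we answer it in the negative for diffeomorphism groups relative to a boundary or to a tangent flag (see Theorem \ref{thm:degreetwo} and Theorem \ref{thm:even}).

\begin{theorem}\label{thm:main}
Let $M$ be a compact smooth manifold of dimension $n\geq 1$. Let $\GG$ be one of the following groups with the $C^{\infty}$-topology, or its identity component.
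\begin{enumerate}
\item[(a)] The group of diffeomorphisms fixing $\partial M$ pointwise, where $\partial M\neq\emptyset$.
\item[(b)] The group of diffeomorphisms fixing an interior point $z$ and a complete flag of oriented subspaces of $T_{z}M$.
\end{enumerate}
Let $d=2$ or, in case {\rm (a)} with $n\geq 2$, let $d$ be any positive even integer.
\begin{enumerate}
\item For every prime $\ell$, the kernel of
$$
H_{d}(B\GG^{\delta};\Z/\ell)\to H_{d}(B\GG;\Z/\ell)
$$
has dimension $2^{\aleph_{0}}$.
\item For every $r$, the group $H_{d}(B\GG^{\delta};\Z)$ has a direct summand isomorphic to $\Z^{r}$.
\end{enumerate}
\end{theorem}

For instance, the contractible groups $\Diff_{+}([0,1])$ and $\Diff(D^{2},\partial D^{2})$ have non-split central extensions by $\Z/\ell$ for every $\ell$. The full diffeomorphism group of the interval is a counterexample as well (Example \ref{ex:interval}).
We do not decide the case of the full diffeomorphism group of a closed manifold, nor Milnor's original conjecture; see Remark \ref{rem:limits}.

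Earlier work on \eqref{eqn:comparison} for smooth diffeomorphisms concerns analogs of Milnor's surjectivity theorem, see e.g., \cite{Nar} and the problem posed there, or the range below the dimension of $M$ \cite{Mei}.
The closest precedents for Theorem \ref{thm:main} concern completions of free groups.
Bousfield \cite{Bou77} showed that the pronilpotent completion of a noncyclic free group has uncountable second homology.
Ivanov-Mikhailov \cite{IM18}, \cite{IM19} showed that this homology is not divisible, and they treated the pro-$p$ completion with $\Z/p$-coefficients and the rational completion with $\Q$-coefficients.
Our classes live on an inverse limit of jet groups, each of which is \emph{acyclic} for the coefficients in question.

Each class is the cup product of two $1$-cocycles with values in Malcev-Neumann series, one for each of two opposite orders.
The pairing is modeled on Goldman's symplectic form \cite{Gol84}.
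The existence of the cocycles is an $L^{2}$-independence statement in the spirit of \cite{PT11} and \cite{AJ22}. We prove it by differentiating with respect to transcendental coefficients, a device which goes back to Mumford's work on zero-cycles \cite{Mum68}. It is transported to series by Gr\"ater's form \cite{Gra20} of the uniqueness theorem of Hughes \cite{Hug70}.

The paper is organized as follows.
Section \ref{sec:prelim} collects facts about cocycles and series on ordered groups.
In Section \ref{sec:formal} we embed the group of formal diffeomorphisms in a division ring of differential operators and show that the embedding is free.
The characteristic classes are constructed in Section \ref{sec:classes}.
In Section \ref{sec:main} we evaluate them on cycles of smooth diffeomorphisms and prove Theorem \ref{thm:main}.
Section \ref{sec:interval} discusses the interval and the failure of rigidity for jet groups.

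\section{Preliminaries}\label{sec:prelim}

Throughout $\ell$ is a prime, and $H_{*}(G;-)$ denotes the homology of $G$ as a discrete group.
We compute it with the normalized bar complex $C_{*}(G)$. Thus a symbol $[g]$ or $[g|h]$ with an entry equal to $1$ is zero, and $\partial[g|h]=[h]-[gh]+[g]$.
For $a,b,c\in G$ we set
$$
\tau_{\ell}(a,b,c):=[a^{\ell}|b^{\ell}]+\sum_{i=1}^{\ell-1}\bigl([a^{i}|a]+[b^{i}|b]-[c^{i}|c]\bigr)\in C_{2}(G).
$$
The sums telescope under $\partial$, which gives
\begin{equation}\label{eqn:boundary}
\partial\tau_{\ell}(a,b,c)=\ell\bigl([a]+[b]-[c]\bigr)+[c^{\ell}]-[a^{\ell}b^{\ell}].
\end{equation}
A \emph{cocycle} with values in a left $G$-module $X$ is a map $u:G\to X$ with $u(gh)=u(g)+g\cdot u(h)$. It satisfies
\begin{equation}\label{eqn:power}
u(g^{i})=(1+g+\cdots+g^{i-1})\cdot u(g).
\end{equation}

Noetherian and Ore conditions are two-sided. We use the following standard facts, see e.g., \cite{MR}.
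A Noetherian domain is an Ore domain.
A crossed product of an Ore domain with a torsion-free abelian group is an Ore domain, since it is a directed union of iterated skew Laurent polynomial rings.
An Ore subdomain of a division ring generates a copy of its division ring of fractions.
If $R$ is an Ore domain with division ring of fractions $E$ and $X$ is a left $R$-module, then each element of the kernel of $X\to E\otimes_{R}X$ is killed by a nonzero element of $R$.

\subsection{Series on ordered groups}

An \emph{ordered group} is a group $G$ with a total order which is invariant under left and right multiplication.
Its convex subgroups form a chain. A \emph{convex jump} is a pair $N\subsetneq C$ of convex subgroups with no convex subgroup strictly between them. In this case $N$ is normal in $C$ and $C/N$ is archimedean, so the order is Conradian.

Suppose that $G$ acts on a field $K$. We write $K*G$ for the skew group ring, in which $(fg)(f'h)=fg(f')\,gh$.
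The same rule defines a product on the set $K((G))$ of series $\sum_{h}f_{h}h$ with well-ordered support. By the theorem of Malcev and Neumann \cite{Neu49}, $K((G))$ is a division ring.
For the trivial action we obtain $\Q((G))$ and its subring $\Z((G))$. These are $G$-modules by left multiplication.

\begin{definition}\label{def:free}
Let $E$ be a division ring containing $K*G$. For a subgroup $N\subseteq G$, write $E(N)$ for the division subring of $E$ generated by $K*N$.
The embedding $K*G\subseteq E$ is \emph{free} if, for each convex jump $N\subsetneq C$, elements of $C$ in distinct cosets of $N$ are linearly independent over $E(N)$.
\end{definition}

Since $C$ normalizes $E(N)$, left and right linear independence are equivalent here.
The embedding $K*G\subseteq K((G))$ is free, because the division subring generated by $K*N$ lies in $K((N))$.
We need the following uniqueness theorem, which Gr\"ater proves for all crossed products of groups with a Conradian left-order.

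\begin{theorem}[{\cite{Gra20}}]\label{thm:grater}
If $K*G\subseteq E$ and $K*G\subseteq D$ are free embeddings into division rings, then the identity of $K*G$ extends to an isomorphism $E(G)\cong D(G)$.
\end{theorem}

Our last preliminary is that cocycles with values in series can be made integral by rounding.

\begin{lemma}\label{lem:round}
Let $u:G\to\Q((G))$ be a cocycle. There is a cocycle $u':G\to\Z((G))$ such that $u'(g)=u(g)$ whenever $u(g)\in\Z((G))$.
\end{lemma}
\begin{proof}
View $\Q((G))$ as a submodule of the module of all functions $F:G\to\Q$, $h\mapsto F_{h}$, with the action $(gF)_{h}=F_{g^{-1}h}$.
Put $F_{h}:=u(h^{-1})_{1}$. Then
$$
(gF)_{h}=u(h^{-1}g)_{1}=u(h^{-1})_{1}+(h^{-1}u(g))_{1}=F_{h}+u(g)_{h}.
$$
Let $\lfloor F\rfloor$ be the pointwise integer part of $F$, and define the cocycle $u'(g):=g\lfloor F\rfloor-\lfloor F\rfloor$.
Its coefficients are
$$
u'(g)_{h}=\lfloor F_{h}+u(g)_{h}\rfloor-\lfloor F_{h}\rfloor,
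$$
and this equals $u(g)_{h}$ whenever $u(g)_{h}$ is an integer. In particular the support of $u'(g)$ is contained in that of $u(g)$, so it is well-ordered.
\end{proof}

\section{Formal diffeomorphisms and differential operators}\label{sec:formal}

We first introduce the ordered group on which our classes are defined.

\subsection{Formal diffeomorphisms}\label{sub:group}

Let $\OO=\R[[x_{1},\ldots,x_{n}]]$ and let $K$ be its field of fractions.
Fix positive integers $w=(w_{1},\ldots,w_{n})$ and give $x^{\alpha}$ the weight $w\cdot\alpha$.
Write $\OO_{\geq d}$ for the ideal of series whose monomials have weight at least $d$.

\begin{definition}\label{def:G}
Let $G=G_{0}$ be the group of continuous $\R$-algebra automorphisms $g$ of $\OO$ such that, for all $i$,
$$
g(x_{i})\in\lambda_{i}x_{i}+\OO_{\geq w_{i}+1}\quad\text{for some }\lambda_{i}>0.
$$
For $m\geq 1$, let $G_{m}\subseteq G$ consist of those $g$ with $g(x_{i})-x_{i}\in\OO_{\geq w_{i}+m}$ for all $i$.
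\end{definition}

We have $G=G_{1}\rtimes T$, where $T=(\R_{>0})^{n}$ rescales the variables.
An element $g$ lies in $G_{m}$ exactly when $g-1$ raises the weight filtration by $m$. Hence the $G_{m}$ are normal subgroups with trivial intersection.
For $g\in G_{m}$ with $m\geq 1$, let $v_{i}(g)$ be the component of weight $w_{i}+m$ of $g(x_{i})-x_{i}$.
Then $g\mapsto\sum_{i}v_{i}(g)\partial_{i}$ identifies $G_{m}/G_{m+1}$ with the vector space of polynomial vector fields of weight $m$.
Conjugation by $G_{1}$ is trivial on this space, and $T$ multiplies each basis vector $x^{\alpha}\partial_{i}$ by a positive scalar.

Order $T$ lexicographically, and order $G_{m}/G_{m+1}$ lexicographically with respect to the monomial basis.
Declare $g\in G_{m}\smallsetminus G_{m+1}$ positive if its class in $G_{m}/G_{m+1}$ is positive.
This makes $G$ an ordered group in which each $G_{m}$ is convex. The opposite order has the same properties.

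\subsection{Rings of differential operators}

Give the monomial $x^{\alpha}\partial^{\beta}$ of the Weyl algebra the weight $w\cdot\alpha-w\cdot\beta$. For $m\geq 1$ define its \emph{$m$-excess} to be
$$
e_{m}(\alpha,\beta):=w\cdot\alpha-w\cdot\beta-m|\beta|.
$$
By the Leibniz rule,
\begin{equation}\label{eqn:leibniz}
x^{\alpha}\partial^{\beta}\cdot x^{\alpha'}\partial^{\beta'}
=x^{\alpha+\alpha'}\partial^{\beta+\beta'}+\sum_{\kappa\neq 0}c_{\kappa}\,x^{\alpha+\alpha'-\kappa}\partial^{\beta+\beta'-\kappa}
\end{equation}
for certain integers $c_{\kappa}$. All terms on the right have the same weight. The term indexed by $\kappa$ has $m$-excess $e_{m}(\alpha,\beta)+e_{m}(\alpha',\beta')+m|\kappa|$.

\begin{definition}
Let $\cA_{m}$ be the set of possibly infinite real linear combinations of the monomials with $e_{m}(\alpha,\beta)\geq 0$.
\end{definition}

These monomials have nonnegative weight, and there are finitely many of each weight.
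Therefore $\cA_{m}$ is a ring acting on $\OO$, and $\OO\subseteq\cA_{m+1}\subseteq\cA_{m}$.
The group $T$ acts on $\cA_{1}$, and the skew group ring $\cB:=\cA_{1}*T$ acts on $\OO$ as well.

\begin{lemma}\label{lem:rings}
\begin{enumerate}
\item The rings $\cA_{m}$ and $\cB$ are Ore domains.
\item The ring $\cB$ acts faithfully on $\OO$.
\item As operators on $\OO$, we have $G_{m}\subseteq\cA_{m}$ for $m\geq 1$, and $G\subseteq\cB$. The group $G$ normalizes each $\cA_{m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ring $\cA_{m}$ is complete for the descending filtration by weight. Its associated graded ring is the subring $W_{m}$ of the Weyl algebra spanned by the monomials with $e_{m}\geq 0$, which is a domain.
Filter $W_{m}$ by the order $|\beta|$. By \eqref{eqn:leibniz} the associated graded ring is the algebra of the commutative monoid $\{(\alpha,\beta)\in\N^{2n}\mid e_{m}(\alpha,\beta)\geq 0\}$, which is finitely generated by Gordan's lemma.
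Thus $W_{m}$, and then $\cA_{m}$, is a Noetherian domain. Since $T$ is torsion-free abelian, $\cB$ is an Ore domain.

(2) Let $P=\sum_{\lambda}P_{\lambda}\lambda\in\cB$, with $P_{\lambda}=\sum c_{\lambda\alpha\beta}x^{\alpha}\partial^{\beta}$.
For $\gamma\in\N^{n}$ and $\mu\in\Z^{n}$, the coefficient of $x^{\gamma+\mu}$ in $P(x^{\gamma})$ is the finite sum
$$
\sum_{\lambda}\lambda^{\gamma}\sum_{\alpha-\beta=\mu}c_{\lambda\alpha\beta}\,\beta!\binom{\gamma}{\beta}.
$$
The functions $\gamma\mapsto\lambda^{\gamma}\binom{\gamma}{\beta}$ on $\N^{n}$ are linearly independent. So if $P$ acts as zero, then $P=0$.

(3) For $g\in G_{m}$ with $m\geq 1$, Taylor's formula reads
\begin{equation}\label{eqn:taylor}
g=\sum_{\beta}\frac{1}{\beta!}\,(g(x)-x)^{\beta}\,\partial^{\beta}.
\end{equation}
Each monomial on the right has nonnegative $m$-excess. This gives the two inclusions.
For the last claim, note that $\cA_{m}$ consists of the sums $\sum_{r\geq 0}P_{r}$, where $P_{r}$ is a differential operator on $\OO$ of order at most $r$ which raises the weight filtration by at least $mr$.
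Conjugation by $G$ preserves this description.
\end{proof}

Let $E$ be the division ring of fractions of $\cB$, and let $E_{m}\subseteq E$ be that of $\cA_{m}$.
Each $E_{m}$ contains $K$ and is normalized by $G$.
Distinct automorphisms of $\OO$ are linearly independent over $K$ by Dedekind's lemma, so the subring of $E$ generated by $K$ and $G$ is $K*G$.

\begin{lemma}\label{lem:independent}
Let $m\geq 0$. Elements $g_{1},\ldots,g_{r}\in G_{m}$ in distinct cosets of $G_{m+1}$ are left linearly independent over $E_{m+1}$.
\end{lemma}
\begin{proof}
After clearing denominators it suffices to prove independence over $\cA_{m+1}$.
For $m=0$ this holds because $\cB=\cA_{1}*T$ and $G_{1}$ consists of units of $\cA_{1}$.

Let $m\geq 1$. For nonzero $P\in\cA_{m}$, let $e(P)$ be the least $m$-excess of a monomial of $P$.
Let $\sigma(P)\in\R[[x,\eta]]$ be the sum of the terms of $P$ with this excess, with $\partial_{i}$ replaced by a commuting variable $\eta_{i}$.
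By \eqref{eqn:leibniz} we have $e(PQ)=e(P)+e(Q)$ and $\sigma(PQ)=\sigma(P)\sigma(Q)$.
By \eqref{eqn:taylor}, an element $g\in G_{m}$ has $e(g)=0$ and
$$
\sigma(g)=\exp\Bigl(\sum_{i}v_{i}(g)\eta_{i}\Bigr).
$$
On the other hand, the monomials of $\cA_{m+1}$ satisfy $e_{m}(\alpha,\beta)\geq|\beta|$. Only finitely many of them have a given $m$-excess, so $\sigma(P)$ is a \emph{polynomial} when $P\in\cA_{m+1}$.

Suppose that $\sum_{k}P_{k}g_{k}=0$, with $P_{k}\in\cA_{m+1}$ not all zero. The terms of least excess give
$$
\sum_{k}\sigma(P_{k})\exp\Bigl(\sum_{i}v_{i}(g_{k})\eta_{i}\Bigr)=0,
$$
where $k$ runs over the indices with $P_{k}\neq 0$ and $e(P_{k})$ minimal.
The exponents are distinct polynomials without constant term. Their exponentials are linearly independent over $\R[x,\eta]$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:free}
The embedding $K*G\subseteq E$ is free, both for the order of Section \ref{sub:group} and for its opposite.
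\end{proposition}
\begin{proof}
The two orders have the same convex subgroups. Let $N\subsetneq C$ be a convex jump, and let $m$ be maximal with $C\subseteq G_{m}$. Then $G_{m+1}\subseteq N$.
By Lemma \ref{lem:independent}, the subring $R\subseteq E$ generated by $E_{m+1}$ and $N$ is a crossed product of $E_{m+1}$ with $N/G_{m+1}$. By the same lemma, elements of $C$ in distinct cosets of $N$ are left linearly independent over $R$.
The group $N/G_{m+1}$ is torsion-free abelian, so $R$ is an Ore domain.
These elements therefore remain independent over the division ring of fractions of $R$, which contains $E(N)$.
\end{proof}

\section{Generic elements and characteristic classes}\label{sec:classes}

In this section we construct cocycles on $G$ with prescribed values at generic elements, and we compute their cup products.
The \emph{coefficients} of $g\in G$ are the coefficients of the series $g(x_{1}),\ldots,g(x_{n})$.

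\subsection{Cocycles with values in series}

\begin{definition}\label{def:generic}
A family $S$ of elements of $G$ is \emph{generic} if each $s\in S$ has the form
$$
s(x_{i})=x_{i}\ \ (i<n),\qquad s(x_{n})=x_{n}+x_{n}^{2}\sum_{\alpha\in\N^{n}}c_{s,\alpha}x^{\alpha},
$$
and the real numbers $c_{s,\alpha}$, for $s\in S$ and $\alpha\in\N^{n}$, are algebraically independent over $\Q$.
\end{definition}

Since $\R$ has transcendence degree $2^{\aleph_{0}}$, there are generic families of this cardinality.

\begin{proposition}\label{prop:cocycle}
Give $G$ either of its two orders. Let $S$ be a generic family, $s\in S$, and $\theta\in\Z[G]$. There is a cocycle $u:G\to\Z((G))$ which vanishes on $S\smallsetminus\{s\}$ and satisfies $u(s)=\theta$.
\end{proposition}
\begin{proof}
Say that a $G$-module $X$ has property $(*)$ if every cocycle $G\to X$ which vanishes on $S\smallsetminus\{s\}$ also vanishes at $s$.
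This property passes to submodules and to products, hence to direct sums.

It suffices to show that $\Q((G))$ does not have $(*)$.
Indeed, right multiplication by a series preserves cocycles, so we may then arrange that $u(s)=1$. We apply Lemma \ref{lem:round} and multiply the result on the right by $\theta$.
Assume for a contradiction that $\Q((G))$ has $(*)$.

The group $G$ acts by conjugation on the module $\bigoplus_{i}\OO\partial_{i}=\OO^{n}$ of formal vector fields, and on $K^{n}$.
The action has the form $g\cdot v=J(g)\,g(v)$, where $J(g)\in\GL_{n}(\OO)$ and $g(v)$ is computed entrywise.
Thus $g\mapsto J(g)g$ is a homomorphism $G\to\GL_{n}(\OO*G)$.
For any left $\OO*G$-module $X$, we regard $X^{n}$ as a $G$-module through this homomorphism.

Let $D=K((G))$. An element of $D^{n}$ is a series $\sum_{h}v_{h}h$ with $v_{h}\in K^{n}$, and $g$ sends it to $\sum_{h}(g\cdot v_{h})\,gh$.
Hence each $\Q$-linear map $\phi:K^{n}\to\Q$ gives an equivariant map
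$$
D^{n}\to\Q((G)),\qquad\sum_{h}v_{h}h\mapsto\sum_{h}\phi(h^{-1}\cdot v_{h})\,h.
$$
These maps are jointly injective. So $D^{n}$ has $(*)$, as does its submodule $D(G)^{n}$.
By Proposition \ref{prop:free} and Theorem \ref{thm:grater}, the module $E(G)^{n}$ has $(*)$.
Every left $E$-module $Y$ is a direct sum of copies of $E(G)$ as an $E(G)$-module. We conclude that $Y^{n}$ has $(*)$ for every such $Y$.

Now let $\Delta$ be the set of derivations $\delta:\R\to\R$ which kill the coefficients of all elements of $S\smallsetminus\{s\}$.
Extend $\delta\in\Delta$ to $\OO$ coefficientwise, and put
$$
u_{\delta}(g):=\delta-g\delta g^{-1}.
$$
This is a continuous $\R$-linear derivation of $\OO$, that is, a formal vector field. Thus $u_{\delta}:G\to\OO^{n}$ is a cocycle. It is determined by
$$
u_{\delta}(g)\bigl(g(x_{i})\bigr)=\delta\bigl(g(x_{i})\bigr),\qquad i=1,\ldots,n.
$$
It follows that $u_{\delta}$ vanishes on $S\smallsetminus\{s\}$, and that
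$$
u_{\delta}(s)=f_{\delta}\,\partial_{n},\qquad\text{where}\quad f_{\delta}=\frac{x_{n}^{2}\sum_{\alpha}\delta(c_{s,\alpha})x^{\alpha}}{\partial_{n}(s(x_{n}))}.
$$
The denominator is a unit of $\OO$. Since $S$ is generic, the numbers $\delta(c_{s,\alpha})$ may be prescribed arbitrarily. Therefore every element of $x_{n}^{2}\OO$ equals $f_{\delta}$ for some $\delta\in\Delta$.

Consider the left $\cB$-module $X=\prod_{\delta\in\Delta}\OO$ and the cocycle $(u_{\delta})_{\delta}:G\to X^{n}$.
Since $(E\otimes_{\cB}X)^{n}$ has $(*)$, the element $(f_{\delta})_{\delta}\in X$ maps to zero in $E\otimes_{\cB}X$.
Hence a single nonzero $P\in\cB$ kills all of the $f_{\delta}$.
Then the nonzero element $P\cdot x_{n}^{2}$ of $\cB$ acts as zero on $\OO$, contradicting Lemma \ref{lem:rings}(2).
\end{proof}

\subsection{Cup products}

Write $\Lambda_{+}$ and $\Lambda_{-}$ for the rings $\Z((G))$ formed with the order of Section \ref{sub:group} and with its opposite.
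A subset of $G$ which is well-ordered for both orders is finite. So there is a $G$-invariant pairing
$$
\Lambda_{+}\otimes\Lambda_{-}\to\Z,\qquad\langle F,F'\rangle=\sum_{h}F_{h}F'_{h}.
$$
The cup product of cocycles $u:G\to\Lambda_{+}$ and $v:G\to\Lambda_{-}$ is the normalized integral $2$-cocycle $(g,h)\mapsto\langle u(g),g\cdot v(h)\rangle$.

Fix a set $I$ of cardinality $2^{\aleph_{0}}$ and a generic family $S=\{p_{i},q_{i}\mid i\in I\}$.

\begin{proposition}\label{prop:classes}
There are normalized $2$-cocycles $\xi_{i}:G\times G\to\Z$, for $i\in I$, with the following property.
If $\ell$ is a prime and $a,b,c\in G$ satisfy $a^{\ell}=p_{k}$, $b^{\ell}=q_{k}$, and $c^{\ell}=p_{k}q_{k}$, then modulo $\ell$ we have
$$
\xi_{i}(\tau_{\ell}(a,b,c))\equiv
\begin{cases}
1 & i=k\\
0 & i\neq k.
\end{cases}
$$
\end{proposition}
\begin{proof}
Fix $i$ and write $p=p_{i}$, $q=q_{i}$.
Proposition \ref{prop:cocycle} gives a cocycle $u:G\to\Lambda_{+}$ which vanishes on $S\smallsetminus\{q\}$ and has $u(q)=q-p^{-1}$.
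It also gives a cocycle $v:G\to\Lambda_{-}$ which vanishes on $S\smallsetminus\{p\}$ and has $v(p)=1$.
Let $\xi_{i}$ be their cup product.

The rings $\Lambda_{\pm}$ are domains. By \eqref{eqn:power}, the value of $u$ or $v$ at an element $g$ is therefore determined by its value at $g^{\ell}$.
If $k\neq i$, it follows that $u$ vanishes on $a$, $b$, $c$, and their powers. So $\xi_{i}(\tau_{\ell}(a,b,c))=0$.

Let $k=i$. Then $u$ vanishes on the powers of $a$, and $v$ vanishes on the powers of $b$. So only the symbols $[c^{r}|c]$ contribute.
We have $v(c^{\ell})=v(pq)=1$ and $u(c^{\ell})=p\cdot u(q)=c^{\ell}-1$.
The second equation gives $u(c)=c-1$, and hence $u(c^{r})=c^{r}-1$. Therefore
\begin{align*}
\xi_{i}(\tau_{\ell}(a,b,c))
&=-\sum_{r=0}^{\ell-1}\langle c^{r}-1,\,c^{r}v(c)\rangle\\
&=-\ell\,\langle 1,v(c)\rangle+\langle 1,v(c^{\ell})\rangle\equiv 1\pmod{\ell}.\qedhere
\end{align*}
\end{proof}

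\section{Non-rigidity for diffeomorphism groups}\label{sec:main}

We now realize the chains $\tau_{\ell}$ by cycles of smooth diffeomorphisms.
Let $U$ be either $\R^{n-1}\times[0,\infty)$ or $\R^{n-1}\times\R$, with coordinates $y=(x_{1},\ldots,x_{n-1})$ and $t=x_{n}$.
Call a compactly supported diffeomorphism $f$ of $U$ \emph{vertical} if $f(y,t)=(y,f_{y}(t))$, where each $f_{y}$ is increasing and $f_{y}(0)=0$.
Linear interpolation is an isotopy from such an $f$ to the identity through vertical diffeomorphisms, and it does not enlarge the support.

Let $\Pi$ be the group of vertical diffeomorphisms with $f_{y}'(0)=1$ for all $y$.
Let $\Pi_{\infty}\subseteq\Pi$ be the normal subgroup of those which agree with the identity to infinite order along $\{t=0\}$.
Let $\Gamma_{0}$ be the group of diffeomorphisms of $U\smallsetminus\{t=0\}$ which are isotopic to the identity by a compactly supported isotopy. It is perfect by Thurston's theorem \cite{Thu74}; see also \cite{Eps84}.
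Write $\Gamma$ for the group generated by $\Gamma_{0}$ and the vertical diffeomorphisms.
For any choice of weights, taking Taylor series at the origin defines a homomorphism
\begin{equation}\label{eqn:j}
j:\Gamma\to G,\qquad j(f)(F)=F\circ f^{-1}.
\end{equation}
Its kernel $N$ contains $\Pi_{\infty}$ and $\Gamma_{0}$.

We use the following construction several times.
Let $\rho(y,t)$ be a smooth function near $\{t=0\}$ which vanishes for $y$ outside a compact set. Let $\chi$ be a bump function on $\R$ equal to $1$ near $0$.
For small $\epsilon>0$, the formula
\begin{equation}\label{eqn:cutoff}
f_{y}(t)=t+\chi(t/\epsilon)\,t^{2}\rho(y,t)
\end{equation}
defines an element of $\Pi$, because $f_{y}'=1+O(\epsilon)$.

\begin{lemma}\label{lem:roots}
The group $j(\Pi)$ contains $S$, and every element of $\Pi/\Pi_{\infty}$ has an $\ell$th root.
\end{lemma}
\begin{proof}
Borel's lemma and \eqref{eqn:cutoff} give the first claim.
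With parameters, they identify $\Pi/\Pi_{\infty}$ with the group under composition of the series $t+\sum_{k\geq 2}e_{k}(y)t^{k}$, where the $e_{k}$ are smooth and supported in a common compact set.
The coefficients $r_{k}$ of an $\ell$th root are found recursively from equations $\ell r_{k}+Q_{k}(r_{2},\ldots,r_{k-1})=e_{k}$. Here $Q_{k}$ is a polynomial without constant term, so the $r_{k}$ are smooth and supported in the same compact set.
\end{proof}

The next lemma is Sternberg's linearization argument \cite{Ste57} with parameters.

\begin{lemma}\label{lem:commutators}
We have $\Pi\subseteq[\Gamma,\Gamma]$ and $\Pi_{\infty}\subseteq[\Gamma,N]$.
\end{lemma}
\begin{proof}
Let $f\in\Pi$ and write $f_{y}(t)=t+t^{2}\rho(y,t)$. Let $Y\subseteq\R^{n-1}$ be the projection of the support of $f$.
Put $d_{0}(y,t)=(y,t/2)$. The maps
$$
f^{(k)}(y,t):=d_{0}^{-k}fd_{0}^{k}(y,t)=\bigl(y,\ t+2^{-k}t^{2}\rho(y,2^{-k}t)\bigr)
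$$
differ from the identity by $O(2^{-k})$ in every $C^{r}$-norm on $\{|t|\leq 1\}$.
Set
$$
h^{(k)}:=d_{0}^{-k}(d_{0}f)^{k}=f^{(k-1)}\circ\cdots\circ f^{(0)}.
$$
All $h^{(k)}$ map a sufficiently thin strip $\{|t|\leq\epsilon\}$ into $\{|t|\leq 1\}$.
By the chain rule and induction on $r\geq 1$, the supremum $b_{k}$ of the $r$th derivatives of $h^{(k)}$ on this strip satisfies $b_{k+1}\leq(1+C2^{-k})b_{k}+C2^{-k}$, where $C$ is independent of $k$.
So the $b_{k}$ are bounded, and $h^{(k+1)}-h^{(k)}=O(2^{-k})$ in every $C^{r}$-norm.

The smooth limit $h^{(\infty)}$ preserves $y$, is tangent to the identity along $\{t=0\}$, and is the identity for $y\notin Y$. Near $\{t=0\}$ it satisfies $h^{(\infty)}d_{0}f=d_{0}h^{(\infty)}$.
By \eqref{eqn:cutoff} it agrees near $\{t=0\}$ with an element $h\in\Pi$ which is the identity for $y\notin Y$.
If $f\in\Pi_{\infty}$, then each $h^{(k)}$ agrees with the identity to infinite order along $\{t=0\}$, and so $h\in\Pi_{\infty}$.

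Choose a vertical diffeomorphism $d_{1}$ which equals $d_{0}$ for $y\in Y$ and $|t|\leq 1$.
Then $f$ and $d_{1}^{-1}h^{-1}d_{1}h$ are vertical and agree near $\{t=0\}$. They therefore differ by an element of $\Gamma_{0}=[\Gamma_{0},\Gamma_{0}]$. Both inclusions follow.
\end{proof}

\begin{proposition}\label{prop:cycles}
For each $k\in I$ and each prime $\ell$ there is a class $z_{k,\ell}\in H_{2}(\Gamma;\Z)$ such that $(j^{*}\xi_{i})(z_{k,\ell})$ is congruent modulo $\ell$ to $1$ if $i=k$, and to $0$ otherwise.
\end{proposition}
\begin{proof}
Let $L\subseteq C_{2}(\Gamma)$ be spanned by the symbols with at least one entry in $N$. The cocycles $j^{*}\xi_{i}$ vanish on $L$, since the $\xi_{i}$ are normalized.
Modulo $\partial L$ we have
$$
[gf]\equiv[g]+[f]\equiv[fg]\qquad\text{for }g\in\Gamma,\ f\in N.
$$
So $f\mapsto[f]$ is a homomorphism $N\to C_{1}(\Gamma)/\partial L$ which is invariant under conjugation by $\Gamma$.
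It kills $\Pi_{\infty}$ by Lemma \ref{lem:commutators}. Hence $[gf]\equiv[g]$ for $f\in\Pi_{\infty}$.

By Lemma \ref{lem:roots} we may lift $p_{k}$ and $q_{k}$ to $\tilde{p},\tilde{q}\in\Pi$, and choose $a,b,c\in\Pi$ whose $\ell$th powers agree modulo $\Pi_{\infty}$ with $\tilde{p}$, $\tilde{q}$, and $\tilde{p}\tilde{q}$.
Then $[c^{\ell}]-[a^{\ell}b^{\ell}]=\partial\omega$ for some $\omega\in L$.
Since $a,b,c\in[\Gamma,\Gamma]$, we also have $[a]+[b]-[c]=\partial\omega'$ for some $\omega'\in C_{2}(\Gamma)$.
By \eqref{eqn:boundary}, the chain
$$
z_{k,\ell}:=\tau_{\ell}(a,b,c)-\omega-\ell\omega'
$$
is an integral cycle. Modulo $\ell$, the value of $j^{*}\xi_{i}$ on it is $\xi_{i}(\tau_{\ell}(ja,jb,jc))$. Now apply Proposition \ref{prop:classes}.
\end{proof}

\begin{theorem}[Non-rigidity in Degree Two]\label{thm:degreetwo}
Let $\GG$ be as in Theorem \ref{thm:main}. For every prime $\ell$ the kernel of \eqref{eqn:comparison} in degree two has dimension $2^{\aleph_{0}}$. For every $r$ the group $H_{2}(B\GG^{\delta};\Z)$ has a direct summand isomorphic to $\Z^{r}$.
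\end{theorem}
\begin{proof}
In case (a), identify an open neighborhood of a boundary point with the half-space $U$, and take $w=(1,\ldots,1,2)$.
Near the origin an element of $\GG$ has the form
$$
(y,t)\mapsto\bigl(y+tA(y,t),\ tB(y,t)\bigr),\qquad B(0,0)>0.
$$
Its Taylor series lies in $G$.

In case (b), identify a neighborhood of $z$ with $U=\R^{n}$, with $z$ at the origin. Choose the coordinates so that the differentials of elements of $\GG$ take $x_{i}$ to a positive multiple of $x_{i}$ plus a combination of $x_{i+1},\ldots,x_{n}$.
Take $w_{i}=n+i-1$. Every monomial of degree at least two has weight at least $2n>w_{i}$, so again the Taylor series lie in $G$.

In both cases, extension by the identity embeds $\Gamma$ in the identity component of $\GG$, and \eqref{eqn:j} extends to a homomorphism $j:\GG\to G$.
By Proposition \ref{prop:cycles}, the classes $z_{k,\ell}$, $k\in I$, are linearly independent in $H_{2}(B\GG^{\delta};\Z/\ell)$.
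Since $\GG$ has cardinality $2^{\aleph_{0}}$, this vector space has dimension exactly $2^{\aleph_{0}}$.
On the other hand, $\GG$ is a separable metrizable Fr\'echet manifold, so it has the homotopy type of a countable complex \cite{Pal66}.
Hence $B\GG$ has countable homotopy groups and countable homology groups. This proves the first claim.

For distinct $i_{1},\ldots,i_{r}\in I$, consider the homomorphism
$$
(j^{*}\xi_{i_{1}},\ldots,j^{*}\xi_{i_{r}}):H_{2}(B\GG^{\delta};\Z)\to\Z^{r}.
$$
By Proposition \ref{prop:cycles} it is surjective modulo every prime. So its finitely generated cokernel is zero, and it is a split surjection.
\end{proof}

\begin{theorem}[Non-rigidity in Even Degrees]\label{thm:even}
In case {\rm (a)} of Theorem \ref{thm:main} with $n\geq 2$, the conclusions of Theorem \ref{thm:degreetwo} hold in degree $2m$ for every $m\geq 1$.
\end{theorem}
\begin{proof}
Choose $m$ disjoint boundary charts. They give a homomorphism $\mu:\Gamma^{m}\to\GG$ and Taylor series maps $j_{1},\ldots,j_{m}:\GG\to G$. The composite $j_{\nu}\circ\mu$ is $j$ applied to the $\nu$th factor.
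Fix $o\in I$, and consider the classes
$$
j_{1}^{*}\xi_{i}\cup j_{2}^{*}\xi_{o}\cup\cdots\cup j_{m}^{*}\xi_{o}
\qquad\text{and}\qquad
\mu_{*}(z_{k,\ell}\times z_{o,\ell}\times\cdots\times z_{o,\ell}).
$$
The first pulls back along $\mu$ to a cross product. By Proposition \ref{prop:cycles}, its value on the second is congruent modulo $\ell$ to $1$ if $i=k$, and to $0$ otherwise.
We conclude as in the proof of Theorem \ref{thm:degreetwo}.
\end{proof}

\section{On the interval and on jet groups}\label{sec:interval}

The group $\Diff_{+}([0,1])$ is convex, and $\Diff(D^{2},\partial D^{2})$ is contractible by Smale's theorem \cite{Sma59}. So neither group has a nontrivial covering.
Nevertheless, the reductions modulo $\ell$ of the cocycles $j^{*}\xi_{i}$ define non-split central extensions of both by $\Z/\ell$.
In dimension one the boundary condition can be dropped altogether.

\begin{example}\label{ex:interval}
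The group $\Diff([0,1])$ contains $\GG=\Diff_{+}([0,1])$ with index two, and it is homotopy equivalent to $\Z/2$.
Let $j:\GG\to G$ be the Taylor series at $0$, and let $\zeta_{i}\in H^{2}(\Diff([0,1]);\Z)$ be the transfer of $j^{*}\xi_{i}$.
The restriction of $\zeta_{i}$ to $\GG$ is the sum of $j^{*}\xi_{i}$ and its conjugate by the reflection.
The conjugate factors through the Taylor series at $1$, so it vanishes on $\Gamma$.
Hence the $\zeta_{i}$ pair with the $z_{k,\ell}$ as in Proposition \ref{prop:cycles}, and both conclusions of Theorem \ref{thm:degreetwo} hold for $\Diff([0,1])$.
\end{example}

The rigidity theorem of \cite{Gab92} implies that $\GL(\OO)\to\GL(\R)$ is an isomorphism on homology with finite coefficients. The corresponding statement for automorphisms of $\OO$ is false.

\begin{example}\label{ex:jets}
Take all weights equal to $1$, so that $G_{1}$ is the group of formal diffeomorphisms of $(\R^{n},0)$ tangent to the identity.
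The jet groups $G/G_{m}$ and $G_{1}/G_{m}$ are finite iterated extensions of real vector spaces, so their reduced homology with $\Z/\ell$-coefficients vanishes.
By Lemma \ref{lem:roots}, the elements $p_{k}$, $q_{k}$, and $p_{k}q_{k}$ have $\ell$th roots $a,b,c\in G_{1}$. By \eqref{eqn:boundary}, $\tau_{\ell}(a,b,c)$ is a cycle modulo $\ell$.
Proposition \ref{prop:classes} now shows that $H_{2}(G_{1};\Z/\ell)$ and $H_{2}(G;\Z/\ell)$ have dimension $2^{\aleph_{0}}$.
In particular, the linear part $G\to T$ is not an isomorphism on homology with $\Z/\ell$-coefficients, and no class $\xi_{i}$ is pulled back from a jet group.
\end{example}

\begin{remark}\label{rem:limits}
Our classes need a fixed point. They vanish on diffeomorphisms which are the identity near that point.
So we obtain nothing for compactly supported diffeomorphisms of the interior of $M$, or for the full diffeomorphism group of a closed manifold.
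The method also has no bearing on finite dimensional Lie groups. The proof of Proposition \ref{prop:cocycle} uses that no nonzero operator in $\cB$ kills all infinitesimal variations of a generic element. A finite dimensional space of series is always killed by such an operator.
\end{remark}

\end{document}
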